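\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\reg}{\mathrm{reg}}

\title[Bi-flat F-structures and reflection groups]{A uniform construction of the
bi-flat F-structures on the orbit spaces of well generated reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

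\begin{document}

\begin{abstract}
Arsie and Lorenzoni conjectured that the regular orbit space of an irreducible well
generated complex reflection group with $k$ orbits of reflecting hyperplanes carries a
family of bi-flat F-structures with $k-1$ parameters, whose dual connections are those
of Dunkl and Kohno and whose natural structures are polynomial. They recently proved
this by combining the flat structure of Kato, Mano, and Sekiguchi, a theory of
superpotentials, and computations for individual groups.

We give a short proof which treats all groups and all parameters together and assumes
only the invariant theory of reflection groups. We expand the connection of Dunkl and
Kohno in inverse powers of the invariant of highest degree. The constant term is the
natural connection, the next term gives the product, and the axioms follow from the
vanishing of torsion and curvature. The proof also shows that the weight of a
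hyperplane in the dual product is always the order of its pointwise stabilizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The orbit space of a finite irreducible Coxeter group has two flat geometries. One
comes from the linear structure of the reflection representation and is singular along
the discriminant. The other was found by Saito \cite{Sa} and is polynomial, with
certain basic invariants as flat coordinates. Dubrovin \cite{DCoxeter,Dalm} showed that
the second belongs to a Frobenius manifold and the first to its almost dual.

Now let $G\subset GL(V)$ be an irreducible well generated complex reflection group.
Kato, Mano, and Sekiguchi \cite{KaMS} proved that the polynomial geometry still exists
on $V/G$, provided one gives up the metric and asks only for a flat F-manifold. Konishi,
Minabe, and Shiraishi \cite{KoMS} gave a second proof, based on almost duality. The
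notion which describes both geometries in the absence of a metric is that of a
\emph{bi-flat F-manifold}, due to Arsie and Lorenzoni \cite{ALDE}. It consists of a
natural structure $(\nabla,\circ,e)$ and a dual structure $(\nabla^*,*,E)$.

Computing in ranks $2$ and $3$, Arsie and Lorenzoni \cite{ALrefl} discovered that these
structures can occur in families. In their examples $\nabla^*$ is a connection of Dunkl
and Kohno, with one weight for each orbit of $G$ on the set $\cH$ of reflecting
hyperplanes and one linear relation among the weights. They conjectured
\cite{ALrefl,ALsurvey} that a family with $|\cH/G|-1$ parameters always exists
(Conjecture~\ref{conj:AL} below), and they proved the conjecture in Theorem~1.1 of
\cite{AL}. The purpose of this paper is to give a simpler proof of that theorem, in the
following explicit form.

For $H\in\cH$, let $\alpha_H$ be a linear form with kernel $H$, let $\pi_H$ be the
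orthogonal projection onto $H^\perp$ for an invariant Hermitian form, and let $m_H$ be
the order of the pointwise stabilizer of $H$.

\begin{theorem}\label{thm:intro}
Let $G\subset GL(V)$ be a nontrivial irreducible well generated complex reflection
group. Let $u^1,\dots,u^n$ be basic invariants of degrees $d_1\le\dots\le d_n=h$, and set
\[
e=\frac{\partial}{\partial u^n},\qquad
E=\sum_{k}\frac{d_k}{h}\,u^k\frac{\partial}{\partial u^k}.
\]
There is a polynomial product $\circ$ on $V/G$ with the following property. For every
choice of weights $\tau_H$, invariant under $G$ and satisfying $\sum_H\tau_H\pi_H=\Id$,
there is a polynomial connection $\nabla$ on $V/G$ such that
\begin{enumerate}
\item[(i)] $(\nabla,\circ,e)$ is a flat F-structure on $V/G$ with linear Euler field
$E$, and $\nabla$ has a system of basic invariants as flat coordinates;
\item[(ii)] on the regular quotient this structure forms a bi-flat pair with
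$(\nabla^*,*,E)$, where
\[
\nabla^*=\nabla^0-\sum_{H\in\cH}\tau_H\,\frac{d\alpha_H}{\alpha_H}\otimes\pi_H,\qquad
*=\sum_{H\in\cH}m_H\,\frac{d\alpha_H}{\alpha_H}\otimes\pi_H,
\]
and $\nabla^0$ is the trivial connection on $V$.
\end{enumerate}
In particular, Conjecture~\ref{conj:AL} is true.
\end{theorem}

The proof in \cite{AL} follows the classification. For a group with one orbit it starts
from the structure of \cite{KaMS,KoMS} and identifies its dual. The groups with two
orbits are handled separately. The family for $G(m,1,n)$ is derived from a theory of
superpotentials, the family for $F_4$ is checked on an explicit vector potential, and
the even dihedral groups and nine further exceptional groups are covered by the earlier
computations of \cite{ALrefl,ALMiura}.

The proof given here does not distinguish cases, and the number of orbits plays no role
in it. Put $z=u^n$. Given any connection $D$ of Dunkl and Kohno, a count of degrees
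allows us to write
\[
D_XY=\nabla_XY+S(L^{-1}X,Y),\qquad L=z\,\Id+L',
\]
where $\nabla$, $S$ and $L'$ are polynomial and independent of $z$, and the columns of
$L$ are the basic invariant vector fields. Expand this identity at $z=\infty$. The
vanishing of the curvature of $D$ shows that $\nabla$ is flat and that $\nabla S$ is
symmetric. The vanishing of the torsion shows that $S$ is symmetric and that
$S(LX,Y)=S(X,LY)$. This last relation forces $S$ to be the multiplication of the algebra
of polynomials in $L$, followed by an endomorphism which is constant in flat
coordinates. Hence the product is associative, and it is the same for all $D$. It then
remains to compute the poles of $*$ along one hyperplane.

The facts that we use without proof are collected in Theorem~\ref{thm:inv}. The
classification enters only through the relation of Orlik and Solomon \cite{OS} between
the degrees and codegrees of a well generated group, on which \cite{KaMS,KoMS}, and
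therefore \cite{AL}, also rely. We do not assume the existence theorem of
\cite{KaMS,KoMS}. It is recovered as the case $\tau_H=m_H/h$.

Several of the ideas come from earlier work. The use of linearity in the invariant of
highest degree goes back to Saito \cite{Sa} and Dubrovin \cite{DCoxeter}. The normal
form of $L$ is taken from \cite{Be,KaMS}. For the trivial connection the displayed
identity is a version of the system of Okubo type used in \cite{KaMS}, and
Section~\ref{sec:natural} is closest to that paper and to \cite{KoMS}. For Coxeter and
Shephard groups, Konishi and Minabe \cite{KM} treated one further connection, that of
the Hessian metric, and proved that it leads to the same product. On a given bi-flat
F-manifold, the natural connection is known to be the limit of the translates of the
dual connection along $e$ (see \cite{ALGM} and Section~3 of \cite{AL}). We use this
property as a definition. In Section~\ref{sec:dualproduct} we follow the plan of
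Theorem~5.1 of \cite{AL}, which is to subtract the polar parts and appeal to
homogeneity. Our local computation is different and also gives the value of the
weights. This value was observed in \cite{ALrefl} for the exceptional groups of ranks
$2$ and $3$.

Section~\ref{sec:prelim} contains the definitions, the invariant theory, and the
statement of the conjecture. In Section~\ref{sec:natural} we construct $\nabla$ and
$\circ$. In Section~\ref{sec:dual} we compute $*$ and prove Theorem~\ref{thm:intro}.

\section{Preliminary material}\label{sec:prelim}

\subsection{Flat and bi-flat structures}

All manifolds and tensors in this paper are holomorphic. Our definitions agree with
those of \cite{AL}.

\begin{definition}
A \emph{flat F-structure} $(\nabla,\circ,e)$ consists of a connection $\nabla$, a
product $\circ$ on the tangent bundle, and a unit $e$ for this product, such that
$\nabla e=0$ and $\nabla+\lambda\,\circ$ has zero torsion and zero curvature for all
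$\lambda\in\C$.
\end{definition}

Separating the powers of $\lambda$, one sees that the last condition amounts to three
requirements: $\nabla$ is flat and torsion free, $\circ$ is commutative and associative,
and $(\nabla_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$. A vector field $E$ is a \emph{linear
Euler field} if $\nabla\nabla E=0$, $[e,E]=e$ and $\mathrm{Lie}_E\circ=\circ$.

\begin{definition}
Two flat F-structures $(\nabla,\circ,e)$ and $(\nabla^*,*,E)$ form a \emph{bi-flat pair}
if $E$ is a linear Euler field for the first, $E\circ$ is invertible,
$X*Y=(E\circ)^{-1}(X\circ Y)$, and $(d_{\nabla^*}-d_\nabla)(X\circ)=0$ for all vector
fields $X$.
\end{definition}

Here $(d_\nabla B)(Y,Z)=\nabla_Y(BZ)-\nabla_Z(BY)-B[Y,Z]$ for an endomorphism $B$. In
terms of the tensor $T=\nabla^*-\nabla$, the last condition says that
$T(Y,X\circ Z)=T(Z,X\circ Y)$. Since $Y*(X\circ Z)=Z*(X\circ Y)$, it is satisfied as
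soon as
\begin{equation}\label{eq:dual}
\nabla^*_XY=\nabla_XY-\nabla_{X*Y}E .
\end{equation}

\subsection{Invariants of reflection groups}

From now on $G\subset GL(V)$ is a nontrivial finite irreducible reflection group which
is well generated, that is, generated by $n=\dim V$ reflections. We keep the notation of
Theorem~\ref{thm:intro} and set
\[
M=V/G,\qquad R=\C[V]^G=\C[u^1,\dots,u^n],\qquad R'=\C[u^1,\dots,u^{n-1}],\qquad z=u^n.
\]
We write $\partial_i=\partial/\partial u^i$, so that $e=\partial_z$. The
\emph{discriminant} $\Delta=\prod_H\alpha_H^{m_H}$ belongs to $R$. The condition
$\Delta\ne0$ defines the open sets $V^{\reg}\subset V$ and $M^{\reg}\subset M$, and we
identify tensors on $M^{\reg}$ with invariant tensors on $V^{\reg}$.

A tensor has \emph{degree} $r$ if its pullback by the dilation $p\mapsto cp$ of $V$ is
$c^r$ times itself. Since $hE$ is the radial field of $V$, the operator $\mathrm{Lie}_E$
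multiplies such a tensor by $r/h$. For example, $du^k$ has degree $d_k$ and $\partial_k$
has degree $-d_k$.

\begin{theorem}\label{thm:inv}
The following statements hold.
\begin{enumerate}
\item[(i)] The Jacobian determinant of $u^1,\dots,u^n$ in linear coordinates on $V$ is a
nonzero constant multiple of $\prod_H\alpha_H^{m_H-1}$.
\item[(ii)] The forms $du^1,\dots,du^n$ are a basis of the $R$-module of invariant
polynomial one forms on $V$.
\item[(iii)] The $R$-module of invariant polynomial vector fields on $V$ has a
homogeneous basis $\xi_1,\dots,\xi_n$, and $\det(\xi_i(u^k))$ is a nonzero constant
multiple of $\Delta$.
\item[(iv)] This basis can be ordered so that $\xi_i$ has degree $h-d_i$. Moreover,
$\partial_z^n\Delta$ is a nonzero constant.
\end{enumerate}
\end{theorem}

Parts (i) to (iii) hold for every reflection group and can be found in Chapter~6 of
\cite{OT}. Part (ii) is due to Solomon \cite{So}. Part (iv) uses that $G$ is well
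generated. It is contained in Theorem~2.4 of \cite{Be}, and its first assertion is the
relation of \cite{OS}.

We note some elementary consequences of the hypotheses on $G$. There is no nonzero
invariant linear form, so $d_1\ge2$. By Schur's lemma the invariant polynomial vector
fields of degree $0$ are the constant multiples of $E$, so (iv) gives $d_i<h$ for $i<n$.

For $H\in\cH$, call linear coordinates $(x,y^2,\dots,y^n)$ \emph{adapted to $H$} if
$x=\alpha_H$ and the $y^a$ vanish on $H^\perp$. The pointwise stabilizer $G_H$ fixes $y$
and multiplies $x$ by the $m_H$th roots of unity. Hence every element of $R$ is a
polynomial in $x^{m_H}$ and $y$. In particular, a nonconstant factor of $\Delta$ in $R$
is divisible by some $\alpha_H^{m_H}$, and so $\Delta$ is squarefree in $R$. Finally,
the value of an invariant polynomial vector field $\xi$ at a point of $H$ is fixed by
$G_H$ and so lies in $H$. Thus $\alpha_H$ divides $\xi(\alpha_H)$.

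\subsection{The connections of Dunkl and Kohno}

At a point $p\in V^{\reg}$ set
\[
A_H(X,Y)=\frac{\alpha_H(X)}{\alpha_H(p)}\,\pi_H(Y).
\]
This tensor has degree $0$. It is symmetric, because $\pi_H(Y)$ is $\alpha_H(Y)$ times a
fixed vector. For weights $\kappa_H\in\C$ which are constant on the orbits of $G$, the
\emph{connection of Dunkl and Kohno} is
\[
D^\kappa=\nabla^0-\sum_{H\in\cH}\kappa_HA_H .
\]
It is invariant under $G$ and under dilations, and it descends to $M^{\reg}$. The next
lemma is well known \cite{CHL}. We include a proof for completeness.

\begin{lemma}\label{lem:Dunkl}
The connection $D^\kappa$ is flat and torsion free, and
\[
D^\kappa E=\nu\,\Id,\qquad \nu=\frac1h\Big(1-\frac1n\sum_H\kappa_H\Big).
\]
\end{lemma}

\begin{proof}
The torsion vanishes because each $A_H$ is symmetric. The formula for $D^\kappa E$
follows from $A_H(X,E)=\frac1h\pi_H(X)$ and from Schur's lemma, which gives
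$\sum_H\kappa_H\pi_H=\frac1n\big(\sum_H\kappa_H\big)\Id$.

The form $\Omega=\sum_H\kappa_H\,d\log\alpha_H\otimes\pi_H$ is closed, so the curvature
is $\Omega\wedge\Omega$. Fix $H$ and let $\Omega'$ be the sum of the terms of $\Omega$
indexed by the other hyperplanes. Then
\[
\Omega\wedge\Omega=\frac{\kappa_H}{\alpha_H}\,d\alpha_H\wedge[\pi_H,\Omega']
+\Omega'\wedge\Omega' .
\]
The form $\Omega'$ is invariant under $G_H$. For generic $p\in H$ and any $v\in H$, the
endomorphism $\Omega'_p(v)$ therefore commutes with $G_H$, and hence with $\pi_H$. Thus
$d\alpha_H\wedge[\pi_H,\Omega']$ vanishes at these points, and the curvature has no pole
along $H$. Its components in linear coordinates are then polynomials, homogeneous of
degree $-2$, and so they are zero.
\end{proof}

\subsection{The conjecture}

We call invariant weights $\tau_H$ \emph{normalized} if $\sum_H\tau_H\pi_H=\Id$. By
Schur's lemma this is the single equation $\sum_H\tau_H=n$, which says that $\nu=0$. The
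normalized weights therefore form an affine space of dimension $|\cH/G|-1$. The
conjecture of \cite{ALrefl,ALsurvey}, as formulated in Section~2.4 of \cite{AL}, is the
following.

\begin{conjecture}\label{conj:AL}
On $M^{\reg}$ there is a family of bi-flat pairs with $|\cH/G|-1$ parameters which has
the following form. The fields $e$ and $E$ are those of Theorem~\ref{thm:intro}, the dual
product is $h\sum_H\sigma_HA_H$ for fixed normalized weights $\sigma_H$, and the dual
connection is $D^\tau$ for varying normalized weights $\tau_H$. Each natural structure
extends polynomially to $M$ and has basic invariants as flat coordinates.
\end{conjecture}

\section{The natural structure}\label{sec:natural}

In this section all components are taken in the coordinates $u$, unless we say
otherwise. We use twice the fact that a homogeneous element of $R$ of degree less than
$2h$ is at most linear in $z$. We apply it first to the invariant vector fields and then
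to the connection.

\subsection{The discriminant matrix}

\begin{lemma}\label{lem:L}
There is an endomorphism $L=z\,\Id+L'$ of $TM$, of degree $h$, such that the entries of
$L'$ lie in $R'$ and $L\partial_1,\dots,L\partial_n$ are a basis of the invariant
polynomial vector fields on $V$. It satisfies $Le=E$. Its determinant is a nonzero
constant multiple of $\Delta$ and, as a polynomial in $z$, has $n$ distinct roots in an
algebraic closure of the field of fractions of $R'$.
\end{lemma}

\begin{proof}
Define $\Xi$ by $\Xi\partial_i=\xi_i$. This endomorphism has degree $h$, and its entry
$\xi_i(u^k)$ has degree $h-d_i+d_k<2h$. Thus $\Xi=\Xi_0+z\,\Xi_1$, where $\Xi_0$ and
$\Xi_1$ have entries in $R'$ and $\Xi_1$ has degree $0$. The coefficient of $z^n$ in
$\det\Xi$ is $\det\Xi_1$, which is a nonzero constant by parts (iii) and (iv) of
Theorem~\ref{thm:inv}. We may therefore take $L=\Xi\,\Xi_1^{-1}$.

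The invariant field $Le$ has degree $0$, so it is a multiple of $E$. Since
$(Le)(z)\in z+R'$ and $E(z)=z$, it equals $E$. The roots of $\det L$ are distinct by
Gauss's lemma, because $\Delta$ is squarefree in $R'[z]$.
\end{proof}

\subsection{The connection at infinity}

\begin{proposition}\label{prop:limit}
Let $D=D^\kappa$ be a connection of Dunkl and Kohno, with $DE=\nu\,\Id$. There are a
connection $\nabla$ and a tensor $S$ of degree $h$ on $M$, both with coefficients in
$R'$, such that on $M^{\reg}$
\begin{equation}\label{eq:split}
D_XY=\nabla_XY+S(L^{-1}X,Y).
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(i)] $\nabla$ is torsion free, $S$ is symmetric, and $S(LX,Y)=S(X,LY)$.
\item[(ii)] $\nabla$ is flat, and $(\nabla_XS)(Y,Z)$ is symmetric in $X,Y,Z$.
\item[(iii)] There are basic invariants $t^1,\dots,t^n$ which are flat coordinates for
$\nabla$. In these coordinates $e=\partial_{t^n}$ and
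$E=\sum_k\frac{d_k}{h}t^k\partial_{t^k}$.
\item[(iv)] $S(e,Y)=NY$, where $N=\nu\,\Id-\nabla E$. In the coordinates $t$, the matrix
of $N$ is $\diag(\nu-d_k/h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The decomposition.} If $\xi$ is an invariant polynomial vector field, then
the one form
\[
D_\xi\,du^k=\nabla^0_\xi\,du^k
+\sum_H\kappa_H\,\frac{\xi(\alpha_H)}{\alpha_H}\,du^k(\pi_H\,\cdot\,)
\]
is invariant. It is also polynomial, since $\alpha_H$ divides $\xi(\alpha_H)$. By
Theorem~\ref{thm:inv}(ii), the functions
\[
P^k_{ij}:=du^k\big(D_{L\partial_i}\partial_j\big)
=-\big(D_{L\partial_i}du^k\big)(\partial_j)
\]
therefore belong to $R$. They have degree $h+d_k-d_i-d_j<2h$, so they are at most linear
in $z$. Consequently
\[
\Gamma^k_{ij}:=\partial_zP^k_{ij}\qquad\text{and}\qquad
S^k_{ij}:=P^k_{ij}-\sum_lL^l_i\,\Gamma^k_{lj}
\]
are independent of $z$. Let $\nabla$ be the connection with Christoffel symbols
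$\Gamma^k_{ij}$ and let $S$ be the tensor with components $S^k_{ij}$. Then
$S(X,Y)=D_{LX}Y-\nabla_{LX}Y$, which is \eqref{eq:split}. Since $\Gamma^k_{ij}$ has
degree $d_k-d_i-d_j$, the connection $\nabla$ is invariant under dilations and $S$ has
degree $h$.

\emph{Step 2. Torsion.} At $z=\infty$ we have $L^{-1}=z^{-1}\Id-z^{-2}L'+\cdots$. Hence
\begin{equation}\label{eq:expand}
D_XY=\nabla_XY+z^{-1}S(X,Y)-z^{-2}S(L'X,Y)+\cdots.
\end{equation}
For coordinate fields $X,Y$ this is an identity between power series in $z^{-1}$ with
coefficients in $R'$. Its left side is symmetric in $X$ and $Y$, and so each term on the
right is symmetric. The first two terms show that $\nabla$ is torsion free and that $S$
is symmetric. The third then gives $S(L'X,Y)=S(L'Y,X)=S(X,L'Y)$. This proves (i).

\emph{Step 3. Curvature.} Let $\Gamma_i$ and $S_i$ be the matrices with entries
$\Gamma^k_{ij}$ and $S^k_{ij}$ in row $k$ and column $j$. Every partial derivative of
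$z^{-1}$ is $O(z^{-2})$. By \eqref{eq:expand}, the curvature of $D$ evaluated on
$(\partial_i,\partial_j)$ is therefore
\[
\big(\partial_i\Gamma_j-\partial_j\Gamma_i+[\Gamma_i,\Gamma_j]\big)
+z^{-1}\big(\partial_iS_j+[\Gamma_i,S_j]-\partial_jS_i-[\Gamma_j,S_i]\big)+O(z^{-2}).
\]
Both expressions in parentheses are independent of $z$, so both vanish. The first is the
curvature of $\nabla$. Since $\nabla$ is torsion free, the second is
$(\nabla_{\partial_i}S)(\partial_j,\cdot)-(\nabla_{\partial_j}S)(\partial_i,\cdot)$.
Together with the symmetry of $S$, this proves (ii).

\emph{Step 4. Flat coordinates.} The connection $\nabla$ is flat and torsion free on all
of $M$. Hence there is a unique germ $t^k$ at the origin such that $\nabla dt^k=0$ and
$t^k-u^k$ has no constant or linear terms in $u$. For $c\in\C^*$, the germ
$c^{-d_k}t^k(c^{d_1}u^1,\dots,c^{d_n}u^n)$ satisfies the same conditions, so it equals
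$t^k$. Every monomial in the Taylor series of $t^k$ thus has degree $d_k$. It follows
that $t^k-u^k$ is a polynomial in those $u^j$ for which $d_j<d_k$. This triangular form
shows that the $t^k$ are basic invariants and that $e(t^k)=\delta^k_n$. Their degrees
give the expression for $E$, and (iii) follows.

Finally, $Le=E$ and both connections are torsion free. Thus
\[
S(e,Y)=D_EY-\nabla_EY=D_YE-\nabla_YE=\nu Y-\nabla_YE ,
\]
which, together with (iii), proves (iv).
\end{proof}

\subsection{The product}

We now show that all the tensors $S$ come from a single product.

\begin{proposition}\label{prop:product}
There is a commutative associative polynomial product $\circ$ on $M$, of degree $h$, with
unit $e$ and with $E\circ=L$, such that for every connection of Dunkl and Kohno the
tensors of Proposition~\ref{prop:limit} satisfy
\begin{equation}\label{eq:SN}
S(X,Y)=N(X\circ Y).
\end{equation}
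\end{proposition}

\begin{proof}
Let $K$ be the field of fractions of $R$, and let $K[L]$ be the algebra of endomorphisms
which are polynomials in $L$ with coefficients in $K$. By Lemma~\ref{lem:L} the matrix
$L'$, and therefore also $L$, has $n$ distinct eigenvalues. Hence $K[L]$ has dimension
$n$ over $K$. For any connection of Dunkl and Kohno, parts (i) and (iv) of
Proposition~\ref{prop:limit} give
\begin{equation}\label{eq:cyclic}
S(Be,Y)=S(e,BY)=NBY\qquad(B\in K[L]).
\end{equation}

Denote by $S^0$ and $N^0$ the tensors associated with the trivial connection. In this
case $\nu=1/h$, and in the corresponding flat coordinates $N^0$ is the constant matrix
$\diag((1-d_k)/h)$. It is invertible because $d_k\ge2$. The formula
\[
X\circ Y:=(N^0)^{-1}S^0(X,Y)
\]
thus defines a commutative polynomial product of degree $h$. By \eqref{eq:cyclic},
\[
(Be)\circ Y=BY\qquad(B\in K[L]).
\]
Taking $B=\Id$ and $B=L$, we find that $e$ is the unit and that $E\circ=L$. The same
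identity shows that the map $B\mapsto Be$, from $K[L]$ to the space of rational vector
fields on $M$, is injective and carries composition to $\circ$. Both spaces have
dimension $n$ over $K$, so the map is an isomorphism of algebras. In particular, $\circ$
is associative. Moreover, every rational vector field $X$ has the form $Be$, and so
\eqref{eq:cyclic} is exactly \eqref{eq:SN}.
\end{proof}

\section{The dual structure}\label{sec:dual}

By Lemma~\ref{lem:L}, the endomorphism $E\circ=L$ is invertible on $M^{\reg}$. There we
define the dual product $X*Y=L^{-1}(X\circ Y)=(L^{-1}X)\circ Y$. It is a rational tensor
of degree $0$ and has unit $E$.

\subsection{The dual product}\label{sec:dualproduct}

\begin{proposition}\label{prop:dual}
On $V^{\reg}$ we have $*=\sum_{H}m_HA_H$.
\end{proposition}

\begin{proof}
\emph{Step 1. The pole along a hyperplane.} Fix $H\in\cH$ and a point $q\in H$ which lies
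on no other hyperplane of $\cH$. Take coordinates $(x,y)$ adapted to $H$, and put $m=m_H$
and $s=x^m$. By Theorem~\ref{thm:inv}(i), the Jacobian of $u$ with respect to $(s,y)$ is
nonzero at $q$. Thus $(s,y)$ are local coordinates on $M$ at the image of $q$, and
$\Delta$ is $s$ times a unit there.

Let $\cT$ be the module of germs of holomorphic vector fields on $M$ at this point. The
fields $L\partial_i$ are invariant, so $s$ divides $(L\partial_i)(s)$. They are therefore
combinations of $s\partial_s,\partial_{y^2},\dots,\partial_{y^n}$ with holomorphic
coefficients. The determinant of these coefficients is a unit, because $\det L$ is $s$
times a unit. Hence $s\partial_s$ and the $\partial_{y^a}$ form a basis of $L\cT$. The
identities $(LX)*Y=X\circ Y$ and $(LX)*(LY)=L(X\circ Y)$ give
\begin{equation}\label{eq:log}
(L\cT)*\cT\subset\cT,\qquad (L\cT)*(L\cT)\subset L\cT .
\end{equation}
In particular, there are holomorphic functions $f$ and $g^a$ of $(s,y)$ such that
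\[
(s\partial_s)*\partial_s=f\,\partial_s+\sum_ag^a\partial_{y^a}.
\]

Since $\partial_x=mx^{m-1}\partial_s$, the elements of $L\cT$ and of $x^{m-1}\cT$ are
holomorphic vector fields on $V$ near $q$. From \eqref{eq:log} we obtain
\begin{gather*}
\partial_{y^a}*\partial_{y^b}\in L\cT,\qquad
\partial_x*\partial_{y^a}\in x^{m-1}\cT,\\
\partial_x*\partial_x=m^2x^{m-2}\,(s\partial_s)*\partial_s
=\frac{mf}{x}\,\partial_x+m^2x^{m-2}\sum_ag^a\partial_{y^a}.
\end{gather*}
The only nonzero component of $A_H$ is given by
$A_H(\partial_x,\partial_x)=x^{-1}\partial_x$. As $m\ge2$, we conclude that $*-mfA_H$ is
holomorphic near $q$.

\emph{Step 2. The residue.} We compute the trace of the endomorphism $e*=L^{-1}$ in two
ways, modulo holomorphic functions of $(s,y)$. By \eqref{eq:log}, the only product of two
of the fields $\partial_s,\partial_{y^a}$ which can have a pole is
$\partial_s*\partial_s$. This gives $\tr(e*)\equiv e(s)f/s$. On the other hand,
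$\partial_zL=\Id$, and so
\[
\tr L^{-1}=\partial_z\log\det L=\frac{e(\Delta)}{\Delta}\equiv\frac{e(s)}{s}.
\]
Thus $e(s)(f-1)$ vanishes on $s=0$. Up to a constant factor, $\Delta$ is monic in $z$
with distinct roots, so $\Delta$ and $e(\Delta)$ have no common factor. Hence $e(s)$ does
not vanish identically on $s=0$. It follows that $s$ divides $f-1$, and therefore
$*-m_HA_H$ is holomorphic near $q$.

\emph{Step 3. The global form.} In linear coordinates, the components of
$*-\sum_Hm_HA_H$ are rational functions, homogeneous of degree $-1$. They are holomorphic
on $V^{\reg}$, and by Step~2 they have no pole along any $H$. Hence they are polynomials
of negative degree, which means that they vanish.
\end{proof}

\subsection{The bi-flat families}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $\circ$ be the product of Proposition~\ref{prop:product}. Given normalized weights
$\tau_H$, set $\nabla^*=D^\tau$ and let $\nabla$, $S$, $N$ and $t^1,\dots,t^n$ be as in
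Proposition~\ref{prop:limit}. Here $\nu=0$, so $\nabla^*E=0$ and $N=-\nabla E$.

(i) The connection $\nabla$ is polynomial, flat and torsion free, with the basic
invariants $t^k$ as flat coordinates. The expressions for $e$ and $E$ in these
coordinates give $\nabla e=0$, $\nabla\nabla E=0$ and $[e,E]=e$. The product is
commutative and associative with unit $e$, and $\mathrm{Lie}_E\circ=\circ$ because it has
degree $h$. The endomorphism $N=-\diag(d_k/h)$ is invertible and parallel, so
\eqref{eq:SN} gives
\[
(\nabla_X\circ)(Y,Z)=N^{-1}(\nabla_XS)(Y,Z).
\]
This is symmetric by Proposition~\ref{prop:limit}(ii), which proves (i).

(ii) Proposition~\ref{prop:dual} gives the formula for $*$. It also shows that
$\nabla^*+\lambda\,*$ is the connection of Dunkl and Kohno with weights
$\tau_H-\lambda m_H$, which is flat and torsion free by Lemma~\ref{lem:Dunkl}. Since $E$
is the unit of $*$ and $\nabla^*E=0$, the triple $(\nabla^*,*,E)$ is a flat F-structure.
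By \eqref{eq:split} and \eqref{eq:SN},
\[
\nabla^*_XY=\nabla_XY+N\big((L^{-1}X)\circ Y\big)=\nabla_XY-\nabla_{X*Y}E .
\]
This is \eqref{eq:dual}, so the two structures form a bi-flat pair.

It remains to compare the result with Conjecture~\ref{conj:AL}. The identity $E*X=X$
says that the weights $\sigma_H=m_H/h$ are normalized. The tensors $A_H$ have their poles
on different hyperplanes, so different weights $\tau_H$ give different connections
$\nabla^*$, and by \eqref{eq:dual} different connections $\nabla$. The family is thus
parametrized by the whole affine space of normalized weights, which has dimension
$|\cH/G|-1$.
\end{proof}

\begin{remark}
For $\tau_H=m_H/h$ we have $\nabla^*+\frac1h\,*=\nabla^0$. This is the property by which
the structure of Kato, Mano, and Sekiguchi is characterized in \cite{KoMS}.
\end{remark}

\begin{remark}
The form $dt^k$ vanishes on the image of $\frac{d_k}{h}\Id-\nabla E$. By \eqref{eq:dual}
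it is therefore parallel for $\nabla^*+\frac{d_k}{h}\,*$. For constant vector fields
$X,Y$ on $V$ this gives the linear equations
\[
X\big(Y(t^k)\big)=\sum_{H\in\cH}\Big(\frac{d_k\,m_H}{h}-\tau_H\Big)
\frac{\alpha_H(X)}{\alpha_H(p)}\,dt^k(\pi_HY)
\]
for the flat coordinates. In the case of $F_4$, this is the first of the two identities
which are checked by direct expansion in Section~4.3 of \cite{AL}.
\end{remark}

\end{document}
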